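\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\bigO}{\mathcal O}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[A short justification of inner-layer asymptotics]
{Inner-layer asymptotics in partially perforated domains: a short justification by means of fluxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Poisson equation in a plane domain, one part of which is $\e$-periodically perforated by symmetric holes carrying the Neumann condition. For a flat interface, Mel'nyk constructed a series whose $m$th partial sum approximates the solution in $H^1$ with error $\bigO(\e^m)$. We give a short self-contained proof of this theorem, for the same series and with the same estimate. Instead of substituting a partial sum into the problem, we truncate the series for the flux. The truncated flux satisfies the conditions on the holes and on the interface exactly, and one integration by parts gives the estimate. The inner layers are obtained from the Poincar\'e inequality in one cell. No boundary regularity of the correctors is needed, so the holes may be Lipschitz.
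\end{abstract}

\keywords{Asymptotic expansion, partially perforated domain, inner layer, transmission conditions, approximate flux}
\subjclass[2020]{35B27, 35C20, 35J25}

\maketitle
\tableofcontents

\section{Introduction}

When a porous medium is in contact with a homogeneous one, the averaged equations in the two regions must be joined by transmission conditions. At leading order these express the continuity of the solution and of the mean flux. At higher orders they are determined by a thin layer along the interface, and they are justified only once the two bulk expansions and the layer have been shown to approximate the solution together.

\smallskip
\noindent{\bf Expansions near a flat interface.}
The two-scale series for a periodic medium is classical \cite{BP}. Panasenko \cite{Pan} supplemented it with boundary layers for plane boundaries and plane contact surfaces, and perforated layers were treated in \cite{OIP}. For a bounded partially perforated domain with Neumann holes, J\"ager, Oleinik and Shamaev obtained estimates of order $\sqrt\e$; see the survey in \cite[\S 1]{Mel}. More recently, a second-order interface condition was derived by a formal expansion in \cite{FMP}.

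The complete expansion in a bounded domain is due to Mel'nyk \cite[Theorem 4.1]{Mel}. He observed that for a symmetric cell the correctors have definite parities, as in \cite{Mel95}, so that no layer appears at the outer boundary. We know of no other proof of his theorem. In that proof the inner layers are found by means of a weighted space, Hardy's inequality, an extension operator and the Fredholm alternative. Their decay is quoted from the theory of elliptic equations in cylinders, and the smoothness of the macroscopic terms from the theory of equations with discontinuous coefficients. The partial sum of order $2m$ is then substituted into the problem, and its residuals in the domain, on the holes and on the interface are estimated in the maximum norm.

\smallskip
\noindent{\bf Estimates by means of fluxes.}
Prager and Synge \cite{PS} bounded the error of an approximate solution by comparing its gradient with a separately chosen field that satisfies the balance law. This idea is widely used for a posteriori estimates, including multiscale ones \cite{CL}. Working with fluxes is also standard in homogenization; see \cite[Chapt.~1]{JKO} and, for higher orders, \cite[\S 2]{DO}.

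\smallskip
The present paper proves Mel'nyk's theorem along these lines (Theorem~\ref{main}). The series and the use of parity are his. The proof is simpler in three places.
\begin{itemize}
\item \emph{There are no surface residuals.} The Neumann condition and the continuity of the normal flux hold separately at each power of $\e$ in the series for the flux. They therefore survive the truncation of that series. Only $L^2$-bounds in the domain remain to be checked, and they follow by scaling.
\item \emph{One elementary inequality replaces the machinery for the layers.} The Poincar\'e inequality in a cell gives their existence, their exponential decay, and the uniform Friedrichs inequality. The decay argument is the usual Saint-Venant energy argument (cf.\ \cite{Tou,OI}) in the hole-filling form of \cite{Wid}.
\item \emph{The macroscopic problems decouple.} The classical method of images reduces their regularity to that of the Dirichlet and Neumann problems for the Laplacian. Odd reflection, used in \cite{Mel} at the corners, also replaces the induction on boundary derivatives made there.
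\end{itemize}

Section~\ref{S2} contains the problem and the basic inequality. The coefficients of the series are constructed in Section~\ref{S3}, and the estimate is proved in Section~\ref{S4}. A few comments are collected in Section~\ref{S5}. No result of \cite{Mel} is used in the proofs.

\section{The problem statement}\label{S2}

Let $\square=(0,1)^2$ and let $G_0$ be an open set with $\overline{G_0}\subset\square$. We assume that the cell $Y=\square\setminus\overline{G_0}$ is a connected Lipschitz domain, symmetric about the lines $\xi_1=\frac12$ and $\xi_2=\frac12$. The perforated plane is $\mathcal Y=\R^2\setminus(\overline{G_0}+\mathbb Z^2)$.

Put $\Omega^+=(0,d)^2$ and $\mathcal Z=\{0\}\times(0,d)$. Let $\Omega^-\subset\{x_1<0\}$ be a bounded Lipschitz domain such that
\[
\Omega^-\cap\{x_1>-\varrho_0\}=(-\varrho_0,0)\times(0,d)\quad\text{for some }\varrho_0\in(0,d).
\]
For $\e=d/M$, $M\in\mathbb N$, set
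\[
\Omega=\Omega^-\cup\mathcal Z\cup\Omega^+,\qquad
\Omega^+_\e=\Omega^+\cap\e\mathcal Y,\qquad
\Omega_\e=\Omega^-\cup\mathcal Z\cup\Omega^+_\e .
\]
Given $f$ equal to $f^\pm\in C_0^\infty(\Omega^\pm)$ in $\Omega^\pm$, we study the problem
\begin{equation}\label{problem}
\Delta u_\e=f\ \text{ in }\Omega_\e,\qquad
\partial_\nu u_\e=0\ \text{ on }\partial\Omega_\e\setminus\partial\Omega,\qquad
u_\e=0\ \text{ on }\partial\Omega .
\end{equation}
This is the setting of \cite[\S 2]{Mel}, with smooth boundaries replaced by Lipschitz ones. The solution is understood weakly, in the space
$H_\e=\{w\in H^1(\Omega_\e)\colon w|_{\partial\Omega}=0\}$. The restrictions of functions from $C_0^\infty(\Omega)$ are dense in $H_\e$.

\begin{remark}\label{convention}
Gradients are computed outside the holes and separately on each side of the interface. Functions and fields are then extended by zero into the holes, and divergences are taken in the sense of distributions on the unperforated set. Thus the single equation $\Div F=F_0+\psi\,\delta(x_1)$, with $F_0\in L^2$ and $\delta$ the Dirac measure, is the weak form of three relations: $\Div F=F_0$ off the holes and the interface, $F\cdot\nu=0$ on the holes, and $[F\cdot e_1]=\psi$. Here $[\,\cdot\,]$ is the right trace on the interface minus the left one.
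\end{remark}

We use the Riesz representation theorem, the Poincar\'e and trace inequalities in a bounded connected Lipschitz domain, and the following textbook fact \cite[Chapt.~4]{McL}.
\begin{itemize}
\item[(R)] An $H^1$-solution of the Poisson equation with a $C^\infty$ right-hand side is $C^\infty$ in the interior. It is $C^\infty$ up to any open straight piece of the boundary on which it satisfies a Dirichlet or a Neumann condition, provided that all the data are $C^\infty$ up to that piece.
\end{itemize}
Constants $C,c>0$ never depend on $\e$.

Let $Y_j=Y+(j,0)$ for $j\ge0$ and $Y_j=\square+(j,0)$ for $j<0$. A \emph{row} is a finite or infinite union of consecutive cells $Y_j$ together with their common sides. Write $\mu_j(\varphi)=\int_0^1\varphi(j,\xi_2)\,d\xi_2$. The Poincar\'e and trace inequalities in $Y$ and in $\square$ give
\begin{equation}\label{onecell}
\|\varphi-\mu_j(\varphi)\|_{H^1(Y_j)}+|\mu_{j+1}(\varphi)-\mu_j(\varphi)|\le C\|\nabla\varphi\|_{L^2(Y_j)} .
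\end{equation}
We sum the increments of $\mu_j$ along a row $\Pi$ and apply the Cauchy--Schwarz inequality. If $Y_j\subset\Pi$ and the line $\xi_1=k$, $k\in\mathbb Z$, meets $\overline\Pi$, we get
\begin{equation}\label{row}
\|\varphi-\mu_k(\varphi)\|_{H^1(Y_j)}\le C\,(1+|j-k|)^{1/2}\,\|\nabla\varphi\|_{L^2(\Pi)} .
\end{equation}

\begin{lemma}\label{Fried}
For all $w\in H_\e$ we have $\|w\|_{H^1(\Omega_\e)}\le C\|\nabla w\|_{L^2(\Omega_\e)}$.
\end{lemma}

\begin{proof}
In $\Omega^-$, extend $w$ by zero to the left half-plane and integrate along horizontal lines. Each horizontal row of cells of $\Omega_\e^+$ becomes, after rescaling and translation, the row $\Pi$ formed by $Y_0,\dots,Y_{M-1}$. The rescaled function $\varphi$ has $\mu_M(\varphi)=0$, so \eqref{row} gives $\|\varphi\|_{L^2(\Pi)}\le CM\|\nabla_\xi\varphi\|_{L^2(\Pi)}$. It remains to note that $M\nabla_\xi=d\,\nabla_x$.
\end{proof}

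In particular, problem \eqref{problem} has exactly one solution.

\section{Construction of formal asymptotics}\label{S3}

A multi-index $\alpha=\alpha_1\dots\alpha_k$ is a word, possibly empty, in the letters $1,2$. We write $|\alpha|=k$ and $D^\alpha=\partial_{x_{\alpha_1}}\cdots\partial_{x_{\alpha_k}}$, and $|\alpha|_l$ is the number of letters equal to $l$. A \emph{family} $F=\{F_\alpha\}$ assigns to each word a constant, a function of $\xi$ or a field. Derivatives and traces act on each member. Define the shifts
\[
(p_iF)_\alpha=\begin{cases}F_\beta&\text{if }\alpha=i\beta,\\ 0&\text{if $\alpha$ does not begin with $i$,}\end{cases}
\qquad p=(p_1,p_2),\qquad p'=(0,p_2).
\]
The shift $p_i$ records the action of $\partial_{x_i}$ on a sum $\sum F_\alpha(\xi)D^\alpha v(x)$.

Let $S_l$ be the reflection that changes the sign of $\xi_l$. For scalar families put
\[
(\mathcal S_lF)_\alpha(\xi)=(-1)^{|\alpha|_l}F_\alpha(S_l\xi).
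\]
Then $\mathcal S_l$ anticommutes with $\partial_{\xi_l}$ and $p_l$, and commutes with $\partial_{\xi_i}$ and $p_i$ for $i\ne l$.

\subsection{Analysis in the perforated part}

We seek constants $h_\alpha$ and $1$-periodic functions $N_\alpha$ on $\mathcal Y$, of class $H^1$ on $Y$, such that $N_\emptyset=1$, $\int_YN_\alpha\,d\xi=0$ for $\alpha\neq\emptyset$, and
\begin{equation}\label{cell}
P:=(\nabla+p)N,\qquad \Div P+p\cdot P=h\,\mathbf 1_{\mathcal Y}\quad\text{in }\R^2 .
\end{equation}

\begin{lemma}\label{Lcell}
System \eqref{cell} has a unique solution. The functions $N_\alpha$ are smooth in the open set $\mathcal Y$, and $\mathcal S_lN=N$, $\mathcal S_lh=h$ for $l=1,2$. Moreover, $h_{11}>0$, $h_{22}>0$, and all other $h_\alpha$ with $|\alpha|\le2$ vanish.
\end{lemma}

\begin{proof}
Clearly $P_\emptyset=0$ and $h_\emptyset=0$. For $\alpha=i\beta$ the equation says that
\[
\int_Y(\nabla N_\alpha+N_\beta e_i)\cdot\nabla\varphi\,d\xi=\int_Y(P_\beta\cdot e_i-h_\alpha)\,\varphi\,d\xi
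\]
for all periodic $\varphi\in H^1(Y)$. We argue by induction on $|\alpha|$. The choice $\varphi=1$ determines $h_\alpha$, the Riesz theorem then determines $N_\alpha$, and (R) gives its smoothness in $\mathcal Y$.

Since $S_l\mathcal Y=\mathcal Y$, the pair $(\mathcal S_lN,\mathcal S_lh)$ also solves \eqref{cell}, so it equals $(N,h)$. In particular, $h_\alpha=0$ unless $|\alpha|_1$ and $|\alpha|_2$ are both even. Finally, testing $\Div P_i=0$ with $N_i$ gives
\begin{equation}\label{hii}
|Y|\,h_{ii}=\int_YP_i\cdot e_i\,d\xi=\int_Y|\nabla(N_i+\xi_i)|^2\,d\xi .
\end{equation}
This is positive because $Y$ is connected and $N_i$ is periodic.
\end{proof}

\subsection{Inner-layer asymptotics}

Let $\Upsilon$ be the row of all the cells $Y_j$, with its upper and lower sides identified, and let $\gamma=\Upsilon\cap\{\xi_1=0\}$. Functions on $\Upsilon$ are thus $1$-periodic in $\xi_2$. We say that $F$ \emph{decays} if $\|F\|_{L^2(Y_j)}\le Ce^{-c|j|}$ for all $j$ and some $C,c>0$. Let $\mathcal E$ be the set of all $b\in H^1(\Upsilon\setminus\gamma)$ such that $b$ and $\nabla b$ decay.

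We seek $B_\alpha\in\mathcal E$ and constants $q_\alpha,J_\alpha$ such that
\begin{equation}\label{layer}
\begin{gathered}
Q:=(\nabla+p')B,\qquad \Div Q+p'\cdot Q=(J-P\cdot e_1)\,\delta(\xi_1),\\
[B]=q-N\quad\text{on }\gamma .
\end{gathered}
\end{equation}
Each step of this recursion has the following form.

\begin{lemma}\label{Lmodel}
Let the function $F_0$ and the field $F$ decay, and let $\Phi,\Psi\in C^\infty(\gamma)$. There is exactly one triple $(b,q_*,J_*)\in\mathcal E\times\R\times\R$ such that
\[
\Div(\nabla b+F)=F_0+(J_*-\Psi)\,\delta(\xi_1),\qquad [b]=q_*-\Phi .
\]
It satisfies $J_*=\int_\gamma\Psi\,d\xi_2-\int_\Upsilon F_0\,d\xi$.
\end{lemma}

\begin{proof}
{\bf 1.} Let $\mathsf H$ consist of the functions that are $H^1$ on bounded parts of $\Upsilon$ and have gradient in $L^2(\Upsilon)$. By \eqref{row}, their norms in $H^1(Y_j)$ grow at most like $|j|^{1/2}$, and $\mathsf H/\R$ is a Hilbert space with norm $\|\nabla\varphi\|_{L^2(\Upsilon)}$.

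Put $Z=(1-\xi_1)\Phi(\xi_2)$ in $Y_0$ and $Z=0$ elsewhere. The jump condition means that
\[
b=W+q_*\mathbf 1_{\{\xi_1>0\}}-Z,\qquad W\in\mathsf H,
\]
and the equation becomes
\begin{equation}\label{weak}
\int_\Upsilon\nabla W\cdot\nabla\varphi=L(\varphi):=
\int_\Upsilon\big((\nabla Z-F)\cdot\nabla\varphi-F_0\varphi\big)-\int_\gamma(J_*-\Psi)\varphi .
\end{equation}
If $\nabla W$ decays, a cut-off extends \eqref{weak} from test functions with bounded support to all $\varphi\in\mathsf H$. Hence we must have $L(1)=0$, which is the stated formula for $J_*$. Fix this value. Since the data decay,
\begin{equation}\label{Lbound}
|L(\varphi)|\le C\sum_{j\in\mathbb Z}e^{-c|j|}\,\|\varphi\|_{H^1(Y_j)} .
\end{equation}
Applying this to $\varphi-\mu_0(\varphi)$ and using \eqref{row}, we see that $L$ is bounded on $\mathsf H/\R$. So \eqref{weak} has a solution $W\in\mathsf H$, unique up to an additive constant.

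\smallskip
{\bf 2.} For $k\ge1$ let $E_k=\int_{\Upsilon\cap\{\xi_1>k\}}|\nabla W|^2$. Take $\varphi=\theta(\xi_1)\,(W-\mu_k(W))$ in \eqref{weak}, where $\theta=0$ for $\xi_1\le k$, $\theta=1$ for $\xi_1\ge k+1$, and $\theta$ is linear in between. By \eqref{onecell}, $\|\nabla\varphi\|_{L^2(Y_k)}\le C_1\|\nabla W\|_{L^2(Y_k)}$. Therefore the left side of \eqref{weak} is at least $E_{k+1}-C_1(E_k-E_{k+1})$, and $\|\nabla\varphi\|_{L^2(\Upsilon)}$ is bounded uniformly in $k$. As $\varphi=0$ for $\xi_1\le k$, inequalities \eqref{Lbound} and \eqref{row} give
\[
|L(\varphi)|\le C\sum_{j\ge k}e^{-cj}(1+j-k)^{1/2}\le Ce^{-ck}.
\]
Thus $E_{k+1}\le\frac{C_1}{C_1+1}E_k+Ce^{-ck}$, and $E_k$ tends to zero exponentially.

By \eqref{onecell}, the means $\mu_k(W)$ then converge exponentially to a limit $c_+$, and $\|W-c_+\|_{H^1(Y_k)}$ is exponentially small as $k\to+\infty$. The same argument on the left gives a limit $c_-$. Hence $b\in\mathcal E$ if and only if $c_-=0$ and $q_*=-c_+$. These two conditions fix the additive constant in $W$ and the number $q_*$.
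\end{proof}

\begin{lemma}\label{Llayer}
System \eqref{layer} has a unique solution, and $\mathcal S_2$ leaves $B$, $q$ and $J$ unchanged. Moreover,
\[
B_\emptyset=0,\qquad q_\emptyset=1,\qquad J_\emptyset=J_2=0,\qquad J_1=|Y|\,h_{11}.
\]
\end{lemma}

\begin{proof}
Use induction on $|\alpha|$ and Lemma~\ref{Lmodel} with
\[
F=(p'B)_\alpha,\qquad F_0=-(p'\cdot Q)_\alpha,\qquad \Phi=N_\alpha|_\gamma,\qquad \Psi=P_\alpha\cdot e_1|_\gamma .
\]
For the empty word the solution is $(0,1,0)$. Since $\mathcal S_2$ fixes $N$ and $P\cdot e_1$, it maps solutions of \eqref{layer} to solutions. So it fixes $B,q,J$, and in particular $J_2=0$. Finally, $J_1$ is the flux of $P_1$ through $\gamma$. The field $P_1$ is periodic and divergence-free, so $\int_0^1P_1\cdot e_1\,d\xi_2$ does not depend on $\xi_1$. By \eqref{hii} it equals $|Y|h_{11}$.
\end{proof}

\subsection{Homogenized problem and higher-order problems}

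The macroscopic terms $v_k^\pm\in H^1(\Omega^\pm)$, $k\ge0$, vanish on $\partial\Omega$ and satisfy
\begin{equation}\label{macro}
\left\{
\begin{aligned}
\Delta v_k^-&=\delta_{k,0}\,f^-&&\text{in }\Omega^-,\\
\sum_{|\alpha|+n=k+2}h_\alpha D^\alpha v_n^+&=\delta_{k,0}\,f^+&&\text{in }\Omega^+,\\
\sum_{|\alpha|+n=k}q_\alpha D^\alpha v_n^+&=v_k^-&&\text{on }\mathcal Z,\\
\sum_{|\alpha|+n=k+1}J_\alpha D^\alpha v_n^+&=\partial_{x_1}v_k^-&&\text{on }\mathcal Z,
\end{aligned}\right.
\end{equation}
where $\delta_{k,0}$ is the Kronecker symbol. The terms with $n>k$ have zero coefficients. The case $k=0$ is the homogenized problem.

Let $\mathcal X$ be the set of functions in $C^\infty([0,2d]\times\R)$ that are odd about each of the lines $x_2=0$, $x_2=d$ and $x_1=d$.

\begin{lemma}\label{Lmacro}
Problems \eqref{macro} have unique weak solutions. Each $v_k^+$ extends to an element of $\mathcal X$, and each $v_k^-$ is smooth up to $\mathcal Z$.
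\end{lemma}

\begin{proof}
{\bf 1.} Assume the statement for all $n<k$. By Lemmas~\ref{Lcell} and~\ref{Llayer}, the problem for $v^\pm=v_k^\pm$ has the form
\begin{equation}\label{trans}
\begin{gathered}
\Delta v^-=\delta_{k,0}f^-,\qquad h_{11}\partial_{x_1}^2v^++h_{22}\partial_{x_2}^2v^+=F^+,\\
v^-=v^++g,\qquad \partial_{x_1}v^-=|Y|h_{11}\,\partial_{x_1}v^++\psi\quad\text{on }\mathcal Z .
\end{gathered}
\end{equation}
Here $F^+\in\mathcal X$, because $f^+$ has compact support and $h_\alpha=0$ unless $|\alpha|_1,|\alpha|_2$ are even. The functions $g,\psi\in C^\infty(\R)$ are odd about $0$ and $d$, because $q_\alpha=J_\alpha=0$ unless $|\alpha|_2$ is even. After $(1+x_1/\varrho_0)_+\,g(x_2)$ is subtracted from $v^-$, problem \eqref{trans} is solved uniquely by the Riesz theorem in $H_0^1(\Omega)$ with the scalar product
\[
\int_{\Omega^-}\nabla v\cdot\nabla\varphi\,dx+|Y|\sum_{i=1}^2h_{ii}\int_{\Omega^+}\partial_{x_i}v\,\partial_{x_i}\varphi\,dx .
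\]

{\bf 2.} Extend $v^+$ to $(0,2d)\times\R$, and the restriction of $v^-$ to $\{x_1>-\varrho_0\}$ to $(-\varrho_0,0)\times\R$, by odd reflections. The extensions still satisfy \eqref{trans} weakly, since only the odd part of a test function contributes. Let $\kappa=(h_{11}/h_{22})^{1/2}$ and $\lambda=|Y|h_{11}/\kappa$. For $t>0$ put
\[
w^-(t,x_2)=v^-(-t,x_2),\qquad w^+(t,x_2)=v^+(\kappa t,x_2).
\]
Both functions solve Poisson equations with smooth right-hand sides. On the line $t=0$ the transmission conditions read
\[
w^--w^+=g,\qquad \partial_t(w^-+\lambda w^+)=-\psi .
\]
(For the weak form of the second one, test \eqref{trans} with the function equal to $\varphi(-x_1,x_2)$ on the left and $\varphi(x_1/\kappa,x_2)$ on the right.) By (R), these two combinations are smooth up to $t=0$, and so are $w^\pm$ because $\lambda>0$. Smoothness of $v^+$ for $0<x_1<2d$ follows from (R), and up to $x_1=2d$ from oddness. Thus $v^+\in\mathcal X$.
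\end{proof}

\begin{remark}\label{same}
These are the coefficients of \cite{Mel}. By Remark~\ref{convention}, system \eqref{cell} reads
\begin{gather*}
\Delta N_\alpha+2\,\partial_{\xi_{\alpha_1}}N_{\alpha_2\dots\alpha_k}+\delta_{\alpha_1,\alpha_2}N_{\alpha_3\dots\alpha_k}=h_\alpha\quad\text{in }Y,\\
\partial_\nu N_\alpha+\nu_{\alpha_1}N_{\alpha_2\dots\alpha_k}=0\quad\text{on }\partial G_0,
\end{gather*}
as in \cite[\S 3.1]{Mel}. System \eqref{layer} consists of the same relations for $B_\alpha$, with $0$ in place of $h_\alpha$ and with the lower-order terms present only if $\alpha_1=2$, together with
\[
[B_\alpha]=q_\alpha-N_\alpha,\qquad
[\partial_{\xi_1}B_\alpha]=J_\alpha-\partial_{\xi_1}N_\alpha-\delta_{\alpha_1,1}N_{\alpha_2\dots\alpha_k}.
\]
These are the problems of \cite[\S 3.2]{Mel}, where the terms $N_1|_\gamma$, $\partial_{\xi_1}N_2|_\gamma$ and $J_2$, which vanish by parity, are omitted. The solutions used there lie in $\mathcal E$, so they coincide with ours by uniqueness. Problems \eqref{macro} are those of \cite[\S 3.3]{Mel}.
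\end{remark}

\section{Justification and the main result}\label{S4}

Let $\chi_0(x_1)$ be a smooth function equal to $1$ for $|x_1|\le\varrho_0/2$ and to $0$ for $|x_1|\ge\varrho_0$. For a family $F$ define the truncated sums
\begin{align*}
T_mF&=\sum_{|\alpha|+n\le m}\e^{|\alpha|+n}\,F_\alpha(\tfrac x\e)\,D^\alpha v_n^+(x),&&x\in\Omega^+,\\
T'_mF&=\chi_0(x_1)\sum_{|\alpha|+n\le m}\e^{|\alpha|+n}\,F_\alpha(\tfrac x\e)\,(D^\alpha v_n^+)(0,x_2),&&x\in\Omega,
\end{align*}
and let $V_m=\sum_{k\le m}\e^kv_k^-$. By Remark~\ref{same}, the function
\[
\mathcal A_\e^{(m)}=T'_mB+\begin{cases}T_mN&\text{in }\Omega_\e^+,\\ V_m&\text{in }\Omega^-\end{cases}
\]
is the $m$th partial sum of the series \cite[(4.1)]{Mel}.

\begin{theorem}\label{main}
For every $m\in\mathbb N$ there is a constant $C_m$ such that, for all $\e=d/M$, we have $\mathcal A_\e^{(m)}\in H_\e$ and
\[
\big\|u_\e-\mathcal A_\e^{(m)}\big\|_{H^1(\Omega_\e)}\le C_m\,\e^m .
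\]
\end{theorem}

\begin{proof}
Multiplying the relations \eqref{macro} by powers of $\e$ and summing over $k$, we obtain
\begin{equation}\label{summed}
\begin{gathered}
\Delta V_m=f^-\ \text{ in }\Omega^-,\qquad T_{m+1}h=\e^2f^+\ \text{ in }\Omega^+,\\
V_m=T_mq,\qquad \e\,\partial_{x_1}V_m=T_{m+1}J\quad\text{on }\mathcal Z .
\end{gathered}
\end{equation}

{\bf 1.} \emph{The partial sum belongs to $H_\e$.} By \eqref{layer} and \eqref{summed}, its jump on $\mathcal Z$ is
\[
T_m(N+[B])-V_m=T_mq-V_m=0 .
\]
Consider the reflection in one of the lines $x_2=0$, $x_2=d$, $x_1=d$, and let $x_l$ be the reflected variable. Since $d/\e$ is an integer, it multiplies $N_\alpha(x/\e)$ by $(-1)^{|\alpha|_l}$. Since $v_n^+\in\mathcal X$, it multiplies $D^\alpha v_n^+$ by $-(-1)^{|\alpha|_l}$. So each term of $T_mN$ is odd and has zero trace on these lines. In the same way $T'_mB$ has zero trace on $x_2=0$ and $x_2=d$, and these two lines contain the part of $\partial\Omega$ where $\chi_0\ne0$. Finally, $V_m=0$ on $\partial\Omega^-\setminus\mathcal Z$.

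\smallskip
{\bf 2.} \emph{Differentiation of truncated sums.} From now on $\bigO(\e^s)$ denotes a function or field with $L^2$-norm at most $C\e^s$. We apply $T_m$ to periodic families with members in $L^2(\square)$, and $T'_m$ to decaying families. By scaling, in these two cases respectively,
\[
\|F_\alpha(\tfrac\cdot\e)\|_{L^2(\Omega^+)}=d\,\|F_\alpha\|_{L^2(\square)},\qquad
\|F_\alpha(\tfrac\cdot\e)\|_{L^2(\R\times(0,d))}=\sqrt{\e d}\,\|F_\alpha\|_{L^2(\Upsilon)} .
\]
All the functions $D^\alpha v_n^+$ are bounded. Hence, for every $s$,
\begin{equation}\label{next}
T_{s+1}F-T_sF=\bigO(\e^{s+1}),\qquad T'_{s+1}F-T'_sF=\bigO(\e^{s+1}).
\end{equation}
The product rule, which is also valid for distributional derivatives, gives
\begin{equation}\label{rule}
\begin{aligned}
\e\,\partial_{x_i}T_sF&=T_s\,\partial_{\xi_i}F+T_{s+1}\,p_iF,\\
\e\,\partial_{x_i}T'_sF&=T'_s\,\partial_{\xi_i}F+T'_{s+1}\,p'_iF+\bigO(e^{-c/\e}).
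\end{aligned}
\end{equation}
The last term comes from $\chi_0'$, which is supported where $|x_1|\ge\varrho_0/2$.

Use \eqref{rule} with $s=m$ for $N$ and $B$, and apply \eqref{next} to $\nabla N$ and $\nabla B$:
\begin{equation}\label{grad}
\nabla T_mN=\e^{-1}T_{m+1}P+\bigO(\e^m),\qquad
\nabla T'_mB=\e^{-1}T'_{m+1}Q+\bigO(\e^m).
\end{equation}
Next use \eqref{rule} with $s=m+1$ for $P$ and $Q$, and apply \eqref{next} to $p\cdot P$ and $p'\cdot Q$. In view of \eqref{cell}, \eqref{layer} and $\delta(x_1/\e)=\e\,\delta(x_1)$, this yields
\begin{equation}\label{div}
\begin{aligned}
\Div\big(\e^{-1}T_{m+1}P\big)&=\e^{-2}\,(T_{m+1}h)\,\mathbf 1_{\Omega_\e^+}+\bigO(\e^m)&&\text{in }\Omega^+,\\
\Div\big(\e^{-1}T'_{m+1}Q\big)&=\e^{-1}\,T_{m+1}(J-P\cdot e_1)\big|_{\mathcal Z}\,\delta(x_1)+\bigO(\e^m)&&\text{in }\Omega .
\end{aligned}
\end{equation}

{\bf 3.} \emph{The flux.} Define
\[
\sigma=\e^{-1}T'_{m+1}Q+\begin{cases}\e^{-1}T_{m+1}P&\text{in }\Omega^+,\\ \nabla V_m&\text{in }\Omega^-.\end{cases}
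\]
The second summand is smooth up to $\mathcal Z$ from either side. By \eqref{summed}, its normal component jumps there by $\e^{-1}T_{m+1}(P\cdot e_1-J)$. This jump cancels the Dirac term in \eqref{div} exactly. Therefore \eqref{summed}, \eqref{grad} and \eqref{div} give
\[
\sigma=\nabla\mathcal A_\e^{(m)}+\bigO(\e^m),\qquad
\Div\sigma=f\,\mathbf 1_{\Omega_\e}+\bigO(\e^m)\quad\text{in }\Omega .
\]

Let $w=\mathcal A_\e^{(m)}-u_\e\in H_\e$. Since $\Div\sigma\in L^2(\Omega)$ and $\sigma=0$ in the holes, density gives $\int_{\Omega_\e}\sigma\cdot\nabla w=-\int_{\Omega_\e}w\Div\sigma$. Also $\int_{\Omega_\e}\nabla u_\e\cdot\nabla w=-\int_{\Omega_\e}fw$. Consequently,
\[
\int_{\Omega_\e}|\nabla w|^2
=\int_{\Omega_\e}\big(\nabla\mathcal A_\e^{(m)}-\sigma\big)\cdot\nabla w+\int_{\Omega_\e}(f-\Div\sigma)\,w
\le C\e^m\|w\|_{H^1(\Omega_\e)} .
\]
Lemma~\ref{Fried} completes the proof.
\end{proof}

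The theorem with $m+1$ in place of $m$, together with \eqref{next}, gives the following.

\begin{corollary}
For every $m\ge0$ we have $\|u_\e-\mathcal A_\e^{(m)}\|_{L^2(\Omega_\e)}\le C\e^{m+1}$. In particular, $u_\e$ differs from the solution of the homogenized problem by at most $C\e$ in $L^2(\Omega_\e)$.
\end{corollary}

\section{Closing remarks}\label{S5}

{\bf 1.} The surface residuals of a partial sum have a simple origin. At order $\e^m$, the gradient of $T_mN$ contains the terms $N_\beta e_i$ but not their partners $\nabla N_{i\beta}$, and only the sum $P_{i\beta}$ is tangent to the holes. The same happens for the layer. The field $\sigma$ supplies the missing partners, at a cost of $\bigO(\e^m)$ in $L^2$. This is why the estimate requires neither pointwise bounds for the correctors nor a trace inequality on the small holes.

\smallskip
{\bf 2.} The symmetry of the cell plays no role in Lemma~\ref{Lmodel} or in steps 2 and 3 of the proof of Theorem~\ref{main}. It is used for the form and the reflection of the macroscopic problems, and for the Dirichlet condition in step~1.

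\smallskip
{\bf 3.} The paper \cite{Mel} also gives a two-term approximation, with error $\bigO(\sqrt\e)$, for an oscillating interface. That is a separate result, and it is not considered here.

\end{document}
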